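\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{{\mathbb C}}\newcommand{\BF}{{\mathbb F}}\newcommand{\BG}{{\mathbb G}}
\newcommand{\BQ}{{\mathbb Q}}\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CA}{{\mathcal A}}\newcommand{\CC}{{\mathcal C}}\newcommand{\CE}{{\mathcal E}}
\newcommand{\CL}{{\mathcal L}}\newcommand{\CO}{{\mathcal O}}\newcommand{\CR}{{\mathcal R}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\fa}{{\mathfrak a}}\newcommand{\fb}{{\mathfrak b}}\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fm}{{\mathfrak m}}\newcommand{\fp}{{\mathfrak p}}
\newcommand{\End}{{\mathrm{End}}}\newcommand{\Gal}{{\mathrm{Gal}}}\newcommand{\N}{{\mathrm N}}
\newcommand{\ord}{{\mathrm{ord}}}\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\Zer}{{\mathrm{Zer}}}\newcommand{\Pol}{{\mathrm{Pol}}}
\newcommand{\wh}{\widehat}\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}
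\newcommand{\ra}{\rightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Stability of $p$-adic valuations of Hecke L-values in short two-variable families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\ell\neq p$ be primes. We prove that the critical Hecke L-values of an imaginary quadratic field attain their generic $p$-adic valuation in every short family of twists of $\ell$-power conductor. In particular, this valuation is attained by $\gg N^{3/4}$ of the $N$ characters in each high layer of the $\BZ_\ell^2$-extension and, for almost all $p$, by $\gg N^{5/6}$ of the $N$ ray class characters modulo $\ell^n$. The weight and the splitting types of $\ell$ and $p$ are arbitrary.
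\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K\subset\BC$ be an imaginary quadratic field, and let $p$ and $\ell$ be different primes. Regard $\ov\BQ$ as a subfield of both $\BC$ and $\ov\BQ_p$. Take an algebraic Hecke character $\lambda$ over $K$ for which $0$ is a critical point, and twist it by the finite order characters $\chi$ unramified outside $\ell$. By analogy with Washington's theorem \cite{Wa}, one expects the algebraic part of $L(0,\lambda\chi)$ to have the same $p$-adic valuation for most $\chi$. He \cite{He} calls this $p$-stability.

These twists form a two-variable family. The published results concern two special directions in it: the anticyclotomic one and, for split $\ell$, the one ramified at a single prime. In this paper we obtain results near every character of the family, see Theorem \ref{maini}.

\subsection{Main result}\label{mainre}
Let $\CO$ be the ring of integers of $K$ and $D_K$ its discriminant. We view $\lambda$ as a character on ideals. After composing it with complex conjugation if necessary, we have
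\[\lambda((\alpha))=\ov\alpha^{\,a}\alpha^{-b},\qquad a\in\BZ_{\geq0},\quad b\in\BZ_{\geq1},\]
for all $\alpha$ congruent to $1$ modulo the conductor. Let $\ff$ be the prime-to-$\ell$ part of the conductor. Choose $\Omega\in\BC^\times$ such that $(\BC/\Omega\CO,dz)$ is defined over $\ov\BQ$ and $dz$ is a N\'eron differential over $\ov\BZ_p$. Put
\[\CL(\lambda)=(b-1)!\left(\frac{2\pi}{\sqrt{|D_K|}}\right)^{a}\frac{L^{(\ell)}(0,\lambda)}{\Omega^{a+b}}\in\ov\BQ,\]
where $L^{(\ell)}$ is the L-function without its factors at $\ell$ and $\infty$.

Let $G_n$ be the ray class group of $K$ modulo $\ell^n$, so that $\#G_n\asymp\ell^{2n}$. Let $G=\varprojlim G_n$, and let $\Delta$ be its torsion subgroup, which is finite. Then $\Gamma=G/\Delta$ is the Galois group of the $\BZ_\ell^2$-extension of $K$. Write $\wh\Gamma\subset\wh G$ for the groups of finite order characters. The \emph{level} of $\chi\in\wh G$ is the least $n$ such that $\chi$ factors through $G_n$.

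If we identify $\wh\Gamma$ with the $\ell$-power torsion of $\BG_m^2$, the strong form of $p$-stability reads as follows.
\begin{conj}\label{conj}
The function $\chi\mapsto\ord_p\CL(\lambda\chi)$ on $\wh\Gamma$ is constant outside a proper Zariski closed subset.
\end{conj}

We prove the following towards it.
\begin{thm}\label{maini}
There exist $\mu_p(\lambda)\in\BQ$ and $c\geq0$ such that, for $n$ sufficiently large, every $\chi\in\wh G$ of level $n$ satisfies
\[\ord_p\CL(\lambda\chi)\geq\mu_p(\lambda).\]
Call $\chi$ \emph{stable} if equality holds. Then for $n$ sufficiently large:
\begin{itemize}
\item[(1)] For every $\chi\in\wh G$ of level $n$, there exists $\varepsilon\in\wh\Gamma$ of level at most $n/2+c$ such that $\chi\varepsilon$ is stable. Every coset of $\wh\Gamma$ in $\wh G$ contains $\gg(\#G_n)^{3/4}$ stable characters of level $n$.
\item[(2)] Suppose that $p\nmid\#\Delta$. For every $\chi\in\wh G$ of level $n$, there exists $\varepsilon\in\wh G$ of level at most $n/3+c$ such that $\chi\varepsilon$ is stable. There are $\gg(\#G_n)^{5/6}$ stable characters of level $n$.
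\end{itemize}
Moreover, $\mu_p(\lambda)=0$ if $a=0$, $b\leq p$ and $p\nmid 2\N(\ff)$.
\end{thm}

The invariant $\mu_p(\lambda)$ is defined in \S\ref{S4}. The last assertion applies, for example, to the central L-values of CM elliptic curves over $K$ at odd primes of good reduction.

Compared with the works recalled in \S\ref{related}, the new features are:
\begin{itemize}
\item Stable characters are found near any prescribed character, and in every high layer.
\item A one-variable family has only $O((\#G_n)^{1/2})$ characters of level $n$. Here the exponents are $3/4$ and $5/6$.
\item The prime $\ell$ may be split, inert or ramified. The prime $p$ may be non-ordinary or divide the conductor, and all critical weights are allowed.
\end{itemize}
The theorem falls short of Conjecture \ref{conj}: it does not give a positive proportion of stable characters. Unlike \cite{He}, it is also confined to imaginary quadratic fields.

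\subsection{Strategy of proof}
We follow Sinnott's proof of Washington's theorem \cite{Si} and its elliptic versions \cite{Gi}, \cite{La}. Three ideas come from there. The L-values are character sums of an algebraic function over torsion points. Their vanishing modulo $p$ is preserved by Frobenius. Finally, the translates of the function under $\Delta$ are independent because their poles are different.

In one variable, averaging over a Frobenius orbit leaves a sum with a bounded number of terms, and Zariski density finishes the proof. In two variables the number of terms grows like a power of $\ell^n$, so a density statement for a fixed function is not enough.

For part (1), we average over the short family. On the subgroup $1+\ell^j\CO_\ell$ with $2j\geq n$, a character of level $n$ is an additive character, as in the usual evaluation of Gauss sums to prime power moduli. Each $\Delta$-translate of the resulting long sum is therefore a section of a torsion line bundle, with boundedly many poles. The line bundles have unbounded order and depend on the translate, so these sections cannot be added. Their Casorati determinant, however, is a section of a single line bundle and has bounded degree. This gives a uniform version of Sinnott's independence lemma (Theorem \ref{de}), which is our main geometric input.

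For part (2), we average over the short family and over Frobenius together. This leaves a sum over a nearly cyclic group, which vanishes on a torsion subgroup of rank two. Comparing zeros with poles gives the level $n/3$.

To cover all $p$ and all weights, we show that the Eisenstein--Kronecker series are uniform $p$-adic limits of algebraic functions on the $\ell$-power torsion (Proposition \ref{adm}).

\subsection{Related works}\label{related}
For split $\ell$, the $\BZ_\ell$-extension ramified at one prime was studied by Gillard \cite{Gi} and Lamplugh \cite{La}. Kundu--Lei \cite{KL} considered a two-variable analogue of Lamplugh's theorem, and Tanaka \cite{Ta} recently extended Lamplugh's argument to general critical weights.

The anticyclotomic direction was treated by Hida \cite{Hi}, Finis \cite{Fi}, Hsieh \cite{Hs} and He \cite{He}. The paper \cite{He} is the starting point of this one. It works over any CM field, and in families of rank greater than one it produces a Zariski dense set of stable characters, with no estimate for their number or position. For self-dual characters and rank one, stability with finitely many exceptions is proved in \cite{BHKO} and \cite{BHTY}.

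For the cyclotomic direction and weight two newforms, He--Yan \cite{HY} prove stability when $\ell=2,3$, and reduce the other $\ell$ to a conjecture on cusps of noncongruence covers. Quantitative non-vanishing modulo $p$ for Dirichlet L-values was studied by Burungale--Sun \cite{BS}.

\subsection{Applications and further questions}
The $\BZ_\ell$-extensions of $K$ form a compact space, in which two extensions are close when they share a high layer.
\begin{cor}\label{lines}
There is a dense $G_\delta$ set of $\BZ_\ell$-extensions $K_\infty/K$ with the following property. For every $\lambda$ and every $p\neq\ell$, infinitely many characters of $\Gal(K_\infty/K)$ are stable.
\end{cor}

The method also applies to $p$-adic logarithms of elliptic units. Let $A_n$ be the $p$-part of the class group of the ray class field $K(\ell^n)$.
\begin{cor}\label{class}
Suppose that $p\nmid 6D_K\#\Delta$. For $n$ sufficiently large, $(A_n\otimes\ov\BZ_p)^\chi=0$ for $\gg(\#G_n)^{5/6}$ characters $\chi\in\wh G$ of level $n$, and for $\gg(\#G_n)^{3/4}$ characters $\chi\in\wh\Gamma$ of level $n$.
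\end{cor}

We leave two questions open.
\begin{itemize}
\item Can the level of $\varepsilon$ be lowered to $o(n)$? This would give $(\#G_n)^{1-o(1)}$ stable characters.
\item Is there an analogue for all Hecke characters of a CM field? The infinite unit group obstructs the present argument.
\end{itemize}

\subsection{Organization}
In \S\ref{S2} we collect facts on CM elliptic curves and prove the uniform independence theorem. In \S\ref{S3} we write the L-values as sums over torsion points, and in \S\ref{S4} we study the functions in these sums $p$-adically. The theorem and its corollaries are proved in \S\ref{S5}.

\subsection{Notations}
We normalize $\ord_p(p)=1$, and $\fm_p$ denotes the maximal ideal of $\ov\BZ_p$. Implied constants may depend on $K,\ell,p,\lambda$, but not on $n$ or $\chi$.

Put $\CO_\ell=\CO\otimes\BZ_\ell$, $K_\ell=K\otimes\BQ_\ell$ and $U_n=1+\ell^n\CO_\ell$. An ideal $\fa$ prime to $\ell$ has a class $[\fa]\in G$. We map $\CO_\ell^\times$ to $G$ by the continuous extension of $\alpha\mapsto[(\alpha)]$, whose kernel is $\CO^\times$. For $n\geq2$ the group $U_n$ is torsion free and $U_n^\ell=U_{n+1}$. It embeds in $G$ and in $\Gamma$, and $G_n=G/U_n$.

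Fix $n_0\geq2$ such that the conductor of $\lambda$ divides $\ff\ell^{n_0}$, and put $U=U_{n_0}$. If $\chi$ has level $n$ and $n_0\leq j\leq n$, then $\chi|_{U_j}$ has order $\ell^{n-j}$. Fix integral ideals $\fa_1=\CO,\fa_2,\dots,\fa_h$ prime to $p\ell\ff$ that represent $G_{n_0}$. For $n\geq n_0$, each element of $G_n$ is uniquely of the form $[\fa_i]u$ with $u\in U/U_n$.

\section{Geometry of CM Elliptic Curves}\label{S2}
Let $\Lambda=\Omega\ff$, and let $E$ be the elliptic curve over $\ov\BQ$ attached to $(\BC/\Lambda,dz)$. We identify its torsion subgroup with $K/\ff$ by $y\mapsto\Omega y$, and hence $E[\ell^\infty]$ with $K_\ell/\CO_\ell$. Let $P_n\in E[\ell^\infty]$ correspond to $\ell^{-n}$, and put $\CT=E[\ell^\infty]\setminus\{0\}$. The group $\CO_\ell^\times$, which contains $p$, acts on $\CT$.

\subsection{Complex theory}
For $z\notin\Lambda$, let $e_{a,b}(z)$ be the value at $s=0$ of the analytic continuation of
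\[\sum_{\gamma\in\Lambda}(\ov z+\ov\gamma)^a(z+\gamma)^{-b}|z+\gamma|^{-2s}.\]
Let $\pi A$ be the area of $\BC/\Lambda$. Put $s_2=\lim_{s\ra0^+}\sum_{\gamma\neq0}\gamma^{-2}|\gamma|^{-2s}$ and $\theta(z)=\exp(-s_2z^2/2)\sigma(z)$, where $\sigma$ is the Weierstrass function. Put $Z=\theta'/\theta$. We use the theorems of Kronecker and Damerell in the following form (see \cite[Thm.~1.17 and \S2]{BK}).
\begin{fact}\label{kron}
For $z\notin\Lambda$, we have
\begin{equation}\label{gen}
\exp\left(-\frac{\ov zw}{A}\right)\frac{\theta(z+x+w)}{\theta(z+x)\theta(w)}=\frac1w+\sum_{a\geq0,\,b\geq1}(-1)^{a+b-1}\frac{e_{a,b}(z)}{a!\,A^a}x^{b-1}w^a.
\end{equation}
If $z$ is a nonzero torsion point, then $A^{-a}e_{a,b}(z)\in\ov\BQ$.
\end{fact}
In particular, $e_{0,1}(z)=Z(z)-\ov z/A$ and $e_{0,2}=-Z'=\wp+s_2$, so $s_2\in\ov\BQ$.

\begin{lem}\label{poly}\
\begin{itemize}
\item[(1)] The function $A^{-a}e_{a,b}$ is a polynomial in $e_{0,1},\wp,\wp'$ with coefficients in $\ov\BQ$.
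\item[(2)] Let $v$ run over a finite subset of $E(\BC)$, and let $c_v\in\BC$ be not all zero. Then $\sum_vc_ve_{a,b}(z+v)$ is not constant.
\end{itemize}
\end{lem}
\begin{proof}
The left side of \eqref{gen} equals
\[\theta(w)^{-1}\exp\Big(-\frac{\ov zw}{A}+\sum_{k\geq1}Z^{(k-1)}(z+x)\frac{w^k}{k!}\Big).\]
In the exponent, the coefficient of $x^0w$ is $e_{0,1}(z)$, and the other coefficients lie in $\ov\BQ[\wp(z),\wp'(z)]$. Since $\theta(w)\in\ov\BQ[[w]]$, we get (1).

The same expression shows that the function in (2) is a polynomial in $\ov z$ with meromorphic coefficients, and such a presentation is unique. Up to an additive constant and a nonzero factor, the coefficient of $\ov z^{\,a}$ is $\sum_vc_vZ^{(b-1)}(z+v)$. This has a pole, which proves (2).
\end{proof}

\subsection{Integral theory}
The curve $E$ has good reduction over a finite extension of $\BQ_p$. Let $\wt E/\ov\BF_p$ be the special fiber. Reduction identifies $E[\ell^\infty]$ with $\wt E[\ell^\infty]$, and we use the same letters for corresponding points.

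The special fiber defines the Gauss valuation $\ord_p(F)$ of a rational function $F$ on $E_{\ov\BQ_p}$. If $\ord_p(F)\geq0$, then $F$ has a reduction $\wt F$. In this case $F$ is regular on the smooth model away from the closure of its poles, because the model is normal.

Let $\CR$ be the ring of rational functions on $E_{\ov\BQ_p}$ whose poles are torsion points of order prime to $\ell$. No point of $\CT$ has the same reduction as such a pole. Since $\CT$ is infinite, we obtain
\begin{equation}\label{sup}
\ord_p(F)=\min_{P\in\CT}\ord_pF(P)\qquad(F\in\CR).
\end{equation}
If moreover $\ord_p(F)\geq0$, then $F(P)$ reduces to $\wt F(P)$ for all $P\in\CT$, and the poles of $\wt F$ have order prime to $\ell$.

Choose a finite field $\BF_q$ over which $\wt E$ and its $\CO$-action are defined. The Frobenius endomorphism commutes with $K$, which is its own centralizer in $\End(\wt E)\otimes\BQ$. Hence it is an element $\pi_q\in\CO$ of norm $q$.

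\subsection{Density of torsion points}
The essential point of the next theorem is that $c_0$ does not depend on $m$ or $\eta$.
\begin{thm}\label{de}
Let $r\geq 1$, and suppose that
\begin{itemize}
\item[(i)] $u_1,\dots,u_r\in\CO_\ell^\times$ satisfy $u_i/u_j\notin K^\times$ for $i\neq j$,
\item[(ii)] $f_1,\dots,f_r$ are non-constant rational functions on $\wt E$ whose poles have order prime to $\ell$.
\end{itemize}
Then there is an integer $c_0\geq0$ with the following property. Let $m\geq0$, let $\eta:\wt E[\ell^m]\ra\ov\BF_p^\times$ be a character, let $\alpha_1,\dots,\alpha_r\in\ov\BF_p^\times$, and let $P\in\CT$ have order greater than $\ell^{m+c_0}$. Then the function
\[x\longmapsto\sum_{i=1}^r\alpha_i\sum_{T\in\wt E[\ell^m]}\eta(T)f_i\big(u_i(P+x+T)\big)\]
is not identically zero on $\wt E[\ell^{m+c_0}]$.
\end{thm}

Let $N=\{(u_1x,\dots,u_rx)\ |\ x\in\wt E[\ell^\infty]\}$, and let $B\subset\wt E^r$ be its Zariski closure. Since $N$ is a divisible group, $B$ is an abelian variety. The projections $\pr_i:B\ra\wt E$ are surjective. Let $B_i$ be the reduced identity component of $\ker\pr_i$. Fix a projective embedding of $B$, and use it to measure degrees of divisors.

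\begin{lem}\label{esc}\
\begin{itemize}
\item[(1)] The divisors $B_1,\dots,B_r$ are distinct.
\item[(2)] Given $D\geq1$, for $c_0$ sufficiently large no effective divisor of degree at most $D$ contains $N[\ell^{c_0}]$.
\end{itemize}
\end{lem}
\begin{proof}
If $B_i=B_j$, then $\pr_i$ and $\pr_j$ factor through isogenies $B/B_i\ra\wt E$. Hence $d\cdot\pr_i=\beta\circ\pr_j$ for some $d\in\BZ_{>0}$ and $\beta\in\End(\wt E)$. Restricting to $N$, we see that $\beta$ acts on $\wt E[\ell^\infty]$ as $du_i/u_j$. So $\beta$ commutes with $K$, and therefore lies in $K$. By (i), $i=j$.

The support of an effective divisor of degree at most $D$ is cut out by forms of degree $D$. So it lies in a hypersurface of degree $D$ not containing $B$. The restrictions to $B$ of forms of degree $D$ form a finite dimensional space. The subspaces vanishing on $N[\ell^{c_0}]$ decrease with $c_0$, and their intersection is zero because $N$ is dense. They are thus zero for large $c_0$, which gives (2).
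\end{proof}

\begin{proof}[Proof of Theorem \ref{de}]
Call a nonzero rational function $W$ on $B$ \emph{semi-invariant} if translation by $B[\ell^m]$ multiplies it by a character. Its divisors of zeros and of poles are then pullbacks, under the \'etale Galois cover $[\ell^m]:B\ra B$, of effective divisors $\Zer(W)$ and $\Pol(W)$. Taking the norm of $W$ shows that a multiple of $\Zer(W)-\Pol(W)$ is principal. So the two divisors have the same degree, which we denote by $d(W)$. Translating $W$ changes neither its character nor $d(W)$.

\emph{Step 1: the terms have bounded degree.} Put
\[g_i(z)=\sum_{T\in\wt E[\ell^m]}\eta(T)f_i\big(z+u_i(P+T)\big),\qquad H_i=g_i\circ\pr_i.\]
By (ii), different summands of $g_i$ have disjoint sets of poles. So the polar divisor of $g_i$ is $[\ell^m]^*D_i$, where $\deg D_i=\deg f_i>0$. Thus $H_i$ is semi-invariant and $\Pol(H_i)=\pr_i^*D_i$. In particular $d(H_i)\leq d_0$, with $d_0$ independent of $m,\eta,P$.

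Put $D=r^2d_0$. Choose $c_0$ as in Lemma \ref{esc} (2), and such that $\ell^{2c_0}>(r+1)D$. The assumption on the order of $P$ implies that each $H_i$ is regular on $N[\ell^{m+c_0}]$. We must show that $\sum_i\alpha_iH_i$ does not vanish on this group.

\emph{Step 2: a nonzero determinant.} For $x_1,\dots,x_k\in N[\ell^{m+c_0}]$ with $k\leq r$, put
\[W_k(z)=\det\big(H_i(z+x_j)\big)_{1\leq i,j\leq k}.\]
The entries in a given row have the same character. So every nonzero minor $W$ of this matrix is semi-invariant. Its polar divisor is bounded by the sum of those of the entries, whence $d(W)\leq D$.

We choose the $x_k$ successively so that $W_k\neq0$. Any $x_1$ will do. Suppose that $W_{k-1}\neq0$. Expansion along the last column gives
\[W_k(z)=\sum_{i=1}^kC_i(z)H_i(z+x_k),\qquad C_k=W_{k-1},\]
where the cofactors $C_i$ do not depend on $x_k$. Consider the components of $\Zer(C_k)$ and of the divisors $\Pol(C_i)$ with $C_i\neq0$. There are at most $(r+1)D$ of them. Let $S$ be the set of points of $\wt E$ whose fiber under $\pr_k$ contains one of these components, so $\#S\leq(r+1)D$.

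Let $Y$ be a component of the polar divisor of $H_k$. It is a coset of $B_k$, and $\pr_k(Y)$ is a point $y$. As $x_k$ runs over $N[\ell^{m+c_0}]$, the point $\ell^m(y-\pr_k(x_k))$ takes $\ell^{2c_0}$ values. Choose $x_k$ such that this point is not in $S$. Then along $Y-x_k$ all $C_i$ are regular, $C_k$ is a unit, and $H_k(z+x_k)$ has a pole. For $i<k$, the poles of $H_i(z+x_k)$ are cosets of $B_i$, so they differ from $Y-x_k$ by Lemma \ref{esc} (1). Hence $W_k$ has a pole along $Y-x_k$, and $W_k\neq0$.

\emph{Step 3: conclusion.} Suppose that $\sum_i\alpha_iH_i$ vanishes on $N[\ell^{m+c_0}]$. At each point of this group, the rows of the matrix defining $W_r$ are linearly dependent, so $W_r$ vanishes. Therefore $\Zer(W_r)$ contains $\ell^mN[\ell^{m+c_0}]=N[\ell^{c_0}]$. Since $d(W_r)\leq D$, this contradicts the choice of $c_0$.
\end{proof}

\section{L-values as Sums over Torsion Points}\label{S3}
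Let $\varphi=(\varphi_1,\dots,\varphi_h)$ be a tuple of functions on $\CT$. For $\chi\in\wh G$ of level $n>n_0$, put
\[I(\varphi,\chi)=\sum_{i=1}^h\ \sum_{u\in U/U_n}\chi([\fa_i]u)\,\varphi_i(uP_n).\]

Let $\epsilon$ be the character of $(\CO/\ff)^\times$ such that $\lambda((\alpha))=\epsilon(\alpha)\ov\alpha^{\,a}\alpha^{-b}$ for all $\alpha\in K^\times\cap U$ prime to $\ff$. Extend it by zero to $\CO/\ff$. Define $\varphi^\lambda=(\varphi^\lambda_i)_i$ by
\begin{equation}\label{phi}
\varphi^\lambda_i(z)=(b-1)!\,\N(\ff)^a\lambda(\fa_i)\sum_{v\in\fa_i^{-1}/\ff}\epsilon(v)A^{-a}e_{a,b}(z+v).
\end{equation}
The points $v$ have order prime to $\ell$, so these functions are defined on $\CT$. Their values there are algebraic.

\begin{prop}\label{formula}
For $\chi\in\wh G$ of level $n>n_0$, we have
\[\CL(\lambda\chi)=\big(\epsilon(\ell)\ell^{a-b}\big)^nI(\varphi^\lambda,\chi).\]
In particular, $\ord_p\CL(\lambda\chi)=\ord_pI(\varphi^\lambda,\chi)$.
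\end{prop}
\begin{proof}
The integral ideals in the class $[\fa_i]u\in G_n$ are the ideals $\alpha\fa_i$ with $\alpha\in\fa_i^{-1}$ and $\alpha\equiv u\pmod{\ell^n\CO_\ell}$. The element $\alpha$ is unique because $U_n\cap\CO^\times=1$. Write $\alpha=\ell^ny$. Then $y$ runs over the elements of $\fa_i^{-1}[1/\ell]$ whose image in
\[\fa_i^{-1}[1/\ell]/\ff=(\fa_i^{-1}/\ff)\oplus E[\ell^\infty]\]
has the form $v+uP_n$. With $\lambda$ extended by zero to ideals not prime to $\ff$, we have
\[\lambda(\alpha\fa_i)=\big(\epsilon(\ell)\ell^{a-b}\big)^n\lambda(\fa_i)\epsilon(v)\ov y^{\,a}y^{-b}.\]
Since $A=|\Omega|^2\N(\ff)\sqrt{|D_K|}/2\pi$, for $z=\Omega y$ we also have
\[\big(2\pi/\sqrt{|D_K|}\big)^a\,\Omega^{-a-b}\,\ov y^{\,a}y^{-b}=\N(\ff)^aA^{-a}\ov z^{\,a}z^{-b}.\]
Multiply by $\chi([\fa_i]u)\N(\alpha\fa_i)^{-s}$, sum over $i,u,\alpha$, and continue to $s=0$.
\end{proof}

\section{$p$-adic Properties of the Eisenstein--Kronecker Series}\label{S4}
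\subsection{Approximation by algebraic functions}
\begin{defn}
Let $\CA$ be the set of functions $\CT\ra\ov\BQ_p$ that are uniform limits of functions
\[P\mapsto F(p^{-M}P),\qquad F\in\CR,\quad M\geq0.\]
\end{defn}
The ring $\CR$ is stable under composition with elements of $\CO$ prime to $\ell$. In particular, we may always increase $M$. Together with \eqref{sup}, this shows that $\CA$ is a $\ov\BQ_p$-algebra of bounded functions. It is closed under uniform limits, and under the substitutions $P\mapsto p^{-1}P$ and $P\mapsto\pi_q^{-1}P=\ov\pi_qq^{-1}P$.

\begin{prop}\label{adm}
Each $\varphi_i^\lambda$ lies in $\CA$, and $\varphi_1^\lambda$ is not constant on $\CT$.
\end{prop}
\begin{proof}
The second claim follows from Lemma \ref{poly} (2), as $\CT$ is dense in $E(\BC)$. For the first, let $v$ be a torsion point of order prime to $\ell$. The functions
\[\wp(z+v),\qquad\wp'(z+v),\qquad e_{0,1}(z+v)-e_{0,1}(z),\qquad g(z):=e_{0,1}(pz)-pe_{0,1}(z)\]
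are meromorphic and periodic. They take algebraic values at torsion points, and their poles have order prime to $\ell$. Hence they lie in $\CR$. By Lemma \ref{poly} (1), it remains to show that $e_{0,1}\in\CA$.

For $P\in\CT$, we have $e_{0,1}(P)=g(p^{-1}P)+pe_{0,1}(p^{-1}P)$. The orbit of $P$ under $p^{-1}$ is finite, so iteration gives
\[e_{0,1}(P)=\sum_{k\geq1}p^{k-1}g(p^{-k}P).\]
The series converges uniformly, because $g$ is bounded on $\CT$.
\end{proof}

\subsection{Reduction modulo $p$}
Let $\varphi\in\CA^h$ be a tuple whose entries are not all constant. Put
\[\mu(\varphi)=\min_i\ \inf_{P\in\CT}\ord_p\big(\varphi_i(P)-\varphi_i(P_1)\big),\]
which is finite. We define $\mu_p(\lambda)=\mu(\varphi^\lambda)$.

\begin{prop}\label{red}
We have $\mu(\varphi)=\ord_p(\varpi)$ for some $\varpi\in\ov\BQ_p^\times$. There exist $M\geq0$ and rational functions $f_1,\dots,f_h$ on $\wt E$, not all zero, such that
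\begin{itemize}
\item[(i)] $\varpi^{-1}(\varphi_i(P)-\varphi_i(P_1))\equiv f_i(p^{-M}P)\pmod{\fm_p}$ for all $P\in\CT$,
\item[(ii)] each nonzero $f_i$ is non-constant, and its poles have order prime to $\ell$.
\end{itemize}
\end{prop}
\begin{proof}
Choose $M$ and $F_i\in\CR$ such that $\ord_p(\varphi_i(P)-F_i(p^{-M}P))\geq\mu(\varphi)+1$ for all $i$ and $P$. Put $F_i^0=F_i-F_i(p^{-M}P_1)$. By \eqref{sup}, $\min_i\ord_p(F_i^0)=\mu(\varphi)$, so this number is rational. Let $f_i$ be the reduction of $\varpi^{-1}F_i^0$. It vanishes at $p^{-M}P_1$, so it is either zero or non-constant. The other assertions follow from the remarks after \eqref{sup}.
\end{proof}

\subsection{A case where the invariant vanishes}
\begin{prop}\label{zero}
If $a=0$, $b\leq p$ and $p\nmid2\N(\ff)$, then $\mu_p(\lambda)=0$.
\end{prop}
\begin{proof}
Since $p\nmid\N(\ff)$, the form $dz$ is a N\'eron differential on $E$. Take a smooth Weierstrass model with invariant differential $dz$ and coordinates $X,Y$. The derivation $\partial=d/dz$ preserves its coordinate ring. The points $v$ in \eqref{phi} have order prime to $p$, and the numbers $\lambda(\fa_i)$ are $p$-adic units.

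If $b\geq2$, then $(b-1)!\,e_{0,b}$ differs from $(-\partial)^{b-2}X$ by a constant, so $\mu_p(\lambda)\geq0$. Suppose that $b=1$, and let $z\neq0$ be a torsion point of order $d$ prime to $p$. Choose $k>0$ with $k\equiv1\pmod d$ and $k\equiv-1\pmod p$. The division polynomial $\psi_k(z)=\pm\sigma(kz)/\sigma(z)^{k^2}$ is integral, and its value at $z$ is a unit. The identity
\[(1-k)e_{0,1}(z)=e_{0,1}(kz)-ke_{0,1}(z)=\frac{\partial\psi_k(z)}{k\psi_k(z)}\]
shows that $e_{0,1}(z)$ is integral. So again $\mu_p(\lambda)\geq0$.

For the opposite inequality, consider the elliptic function $F(z)=\varphi_1^\lambda(z+P_1)-\varphi_1^\lambda(z)$. Its poles have distinct reductions. At $z=-v$ with $\epsilon(v)\neq0$, its leading Laurent coefficient is the unit $-(b-1)!\,\epsilon(v)$. Hence $\ord_p(F)\leq0$, and so $\ord_pF(P)\leq0$ for almost all $P\in\CT$. Thus $\mu_p(\lambda)\leq0$.
\end{proof}

\section{$p$-stability of Hecke L-values}\label{S5}
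By Propositions \ref{formula}, \ref{adm} and \ref{zero}, Theorem \ref{maini} is a consequence of the following statement.
\begin{thm}\label{main}
Let $\varphi\in\CA^h$ be a tuple whose entries are not all constant. Then $\ord_pI(\varphi,\chi)\geq\mu(\varphi)$ for every $\chi\in\wh G$ of level greater than $n_0$. If we call $\chi$ stable when equality holds, then assertions (1) and (2) of Theorem \ref{maini} hold, with constants depending on $\varphi$.
\end{thm}

\subsection{Reduction}
Take $\varpi,M,f_i$ as in Proposition \ref{red}, and fix $i_0$ with $f_{i_0}\neq0$. Put $Q_n=p^{-M}P_n$, a generator of the $\CO$-module $\wt E[\ell^n]$. Define
\[\Phi_n:G_n\ra\ov\BF_p,\qquad[\fa_i]u\mapsto f_i(uQ_n).\]
If $\chi$ has level $n>n_0$, then it is nontrivial on $U$, so subtracting constants from the $\varphi_i$ does not change $I(\varphi,\chi)$. Hence $\varpi^{-1}I(\varphi,\chi)$ is integral, and its reduction is
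\[S(\chi):=\sum_{g\in G_n}\chi(g)\Phi_n(g)\in\ov\BF_p.\]
Here and below, character values are reduced modulo $\fm_p$. This proves the inequality in Theorem \ref{main}, and shows that $\chi$ is stable if and only if $S(\chi)\neq0$.

\subsection{Action of Frobenius}
Enlarge $\BF_q$ so that all $f_i$ are defined over it, $\pi_q\in U$, and $q-1$ is divisible by $\ell^2$ and by the prime-to-$p$ part of $\#\Delta$. Let $\ell^\rho$ be the exact power of $\ell$ dividing $q-1$. Write $\chi=\chi'\chi''$, where $\chi'$ has order prime to $\ell$ and $\chi''$ has $\ell$-power order. For $k\in\BZ_\ell^\times$, put $\chi^{\langle k\rangle}=\chi'(\chi'')^k$. This character has the same level as $\chi$.

\begin{prop}\label{Gal}
Let $\chi$ have level $n>n_0$, and let $k\in1+\ell^\rho\BZ_\ell$. Then $\chi$ is stable if and only if $\chi^{\langle k\rangle}$ is stable.
\end{prop}
\begin{proof}
We have $\Phi_n(g)^q=\Phi_n(\pi_qg)$. The order of $\chi'$ divides $\#\Delta$, so $\chi^q\equiv\chi^{\langle q\rangle}\pmod{\fm_p}$. Therefore
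\[S(\chi)^q=\chi^{\langle q\rangle}(\pi_q)^{-1}S(\chi^{\langle q\rangle}).\]
As $\rho\geq2$, the powers of $q$ are dense in $1+\ell^\rho\BZ_\ell$.
\end{proof}

\begin{cor}\label{count}
Let $n_0\leq j\leq n-\rho$, and let $\chi$ be stable of level $n$. Then at least $\ell^{j-n_0}$ stable characters agree with $\chi$ on $\Delta U_j$.
\end{cor}
\begin{proof}
Take $\chi^{\langle k\rangle}$ for $k\in1+\ell^{n-j}\BZ_\ell$. These characters agree with $\chi$ on $\Delta$ and on $U_j$. Since $\chi|_U$ has order $\ell^{n-n_0}$, they have $\ell^{j-n_0}$ different restrictions to $U$.
\end{proof}

\subsection{Proof of main theorem}
\subsubsection{Preliminaries}
For $\delta\in\Delta$, write $\delta[\fa_{i_0}]=[\fa_{i(\delta)}]u_\delta$ in $G$, with $u_\delta\in U$.
\begin{lem}\label{irr}
If $\delta\neq\delta'$, then $u_\delta/u_{\delta'}\notin K^\times$.
\end{lem}
\begin{proof}
Suppose that $u_\delta/u_{\delta'}\in K^\times$. Then $\delta/\delta'=[\fb]$ for a fractional ideal $\fb$ prime to $\ell$. For every $n$, the ideal $\fb^{\#\Delta}$ has a generator congruent to $1$ modulo $\ell^n$. It has only finitely many generators, so one of them equals $1$. Hence $\fb=\CO$ and $\delta=\delta'$.
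\end{proof}
Thus Theorem \ref{de} applies to the pairs $(u_\delta,f_{i(\delta)})$ with $f_{i(\delta)}\neq0$. There is at least one such pair, given by $\delta=1$. Let $c_0$ be the resulting constant.

\subsubsection{Proof of (1)}
Let $n$ be large. Put $j=\lceil n/2\rceil+c_0$ and $m=n-j$, so that $m+c_0\leq j<n$. Let $\chi$ have level $n$, and suppose that $S(\chi\varepsilon)=0$ for every character $\varepsilon$ of $\Gamma/U_j$. This is an $\ell$-group, so Fourier inversion is valid over $\ov\BF_p$. It gives
\begin{equation}\label{rel}
\sum_{\delta\in\Delta}\chi(\delta)\sum_{t\in U_j/U_n}\chi(t)\Phi_n(\delta tg)=0\qquad(g\in G_n).
\end{equation}
Since $2j\geq n$, the map $t\mapsto T=(t-1)Q_n$ is a group isomorphism $U_j/U_n\simeq\wt E[\ell^m]$. Let $\eta$ be the character of $\wt E[\ell^m]$ given by $\eta(T)=\chi(t)$.

Let $x\in\wt E[\ell^{m+c_0}]$. Then $Q_n+x=uQ_n$ for some $u\in U_{j-c_0}\subset U$. As $\ell^jx=0$, we have $tuQ_n=Q_n+x+T$. So \eqref{rel} with $g=[\fa_{i_0}]u$ becomes
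\[\sum_{\delta\in\Delta}\chi(\delta)\sum_{T\in\wt E[\ell^m]}\eta(T)f_{i(\delta)}\big(u_\delta(Q_n+x+T)\big)=0.\]
This holds for all such $x$, and $Q_n$ has order $\ell^n>\ell^{m+c_0}$. We have contradicted Theorem \ref{de}, so some $\chi\varepsilon$ is stable.

Now fix a character $\nu$ of $\Delta$. There are $(1-\ell^{-2})\ell^{2(n-j)}$ characters of $\Delta\times U_j/U_n$ that extend $\nu$ and are nontrivial on $U_{n-1}$. We have shown that each has a stable extension to $G_n$. By Corollary \ref{count}, the number of stable characters of level $n$ extending $\nu$ is at least
\begin{equation}\label{number}
(1-\ell^{-2})\,\ell^{2n-j-n_0}.
\end{equation}
This is $\gg\ell^{3n/2}$. \qed

\subsubsection{Proof of (2)}
Put $f=f_{i_0}$, and choose $c_1\geq0$ with $\ell^{3c_1}>\ell^\rho\deg f$. Let $n$ be large, and put $j=\lceil n/3\rceil+c_1$. Let $\chi$ have level $n$, and suppose that no character agreeing with $\chi$ on $U_j$ is stable. Put
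\[V=\{t\in U_j/U_n\ |\ \chi(t)^{\ell^\rho}=1\},\qquad\#V=\ell^{n-j+\rho}.\]

Let $\chi_1$ be a character of $G_n$ agreeing with $\chi$ on $V$. On $U_j$, the character $\chi_1/\chi$ is a power of $\chi^{\ell^\rho}$. So $\chi_1^{\langle k\rangle}$ agrees with $\chi$ on $U_j$ for some $k\in1+\ell^\rho\BZ_\ell$. In particular $\chi_1$ has level $n$, and $S(\chi_1)=0$ by Proposition \ref{Gal}. Since $p\nmid\#G_n$, Fourier inversion gives
\[\sum_{t\in V}\chi(t)\Phi_n(tg)=0\qquad(g\in G_n).\]

For $x\in\wt E[\ell^j]$, write $Q_n+x=uQ_n$ with $u\in U_{n-j}\subset U$, and take $g=[\fa_{i_0}]u$. Every $t\in V$ fixes $x$. So the rational function
\[F(z)=\sum_{t\in V}\chi(t)f(z+tQ_n)\]
vanishes on $\wt E[\ell^j]$. The points $tQ_n$ are distinct and have $\ell$-power order, so the summands have disjoint sets of poles. Hence $F$ is non-constant of degree $\#V\cdot\deg f$. Counting its zeros gives
\[\ell^{2j}\leq\ell^{n-j+\rho}\deg f,\]
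contrary to the choice of $j$. Thus $\chi\varepsilon$ is stable for some character $\varepsilon$ of $G_j$.

Apply this to each character of $U_j/U_n$ that is nontrivial on $U_{n-1}$, and use Corollary \ref{count}. The number of stable characters of level $n$ is again at least \eqref{number}, which is now $\gg\ell^{5n/3}$. \qed

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{lines}]
Fix $\lambda$, $p$ and a large integer $k_0$. The $\BZ_\ell$-extensions having a stable character of order at least $\ell^{k_0}$ form an open set. There are countably many triples $(\lambda,p,k_0)$, so by Baire's theorem it suffices to show that this set is dense.

Let $K_\infty$ be any $\BZ_\ell$-extension, and let $\chi$ be a character of $\Gal(K_\infty/K)$ of large order $\ell^k$. Its level is $k+O(1)$. By Theorem \ref{maini} (1), $\chi\varepsilon$ is stable for some $\varepsilon\in\wh\Gamma$ of order $\ell^{k'}$, where $k'\leq k/2+O(1)$. The character $\chi\varepsilon$ has order $\ell^k$, and it factors through some $\BZ_\ell$-extension $K_\infty'$. Since $(\chi\varepsilon)^{\ell^{k'}}=\chi^{\ell^{k'}}$, the extensions $K_\infty$ and $K'_\infty$ share their $(k-k')$-th layer. Now let $k$ tend to infinity.
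\end{proof}

For Corollary \ref{class} we take $\ff=\CO$. We need a lemma and a theorem of Rubin.
\begin{lem}\label{log}
If $F\in\CR^\times$, then $\log_pF\in\CA$.
\end{lem}
\begin{proof}
We may assume that $\ord_p(F)=0$ and that $\wt F$ is defined over $\BF_q$. Then $(F\circ\pi_q)/F^q=1+H$ with $H\in\CR$ and $\ord_p(H)>0$. So $g=\log_p(1+H)$ lies in $\CA$. As in the proof of Proposition \ref{adm}, we have $\log_pF(P)=\sum_{k\geq1}q^{k-1}g(\pi_q^{-k}P)$.
\end{proof}

\begin{fact}[{\cite[Thm.~3.3]{Ru}}]\label{gras}
Let $L/K$ be a finite abelian extension containing the Hilbert class field. Suppose that $p\nmid6[L:K]$ and $\mu_p\not\subset L$. Let $\CE$ be the unit group of $L$ and $\CC$ its subgroup of elliptic units. For every irreducible $\BZ_p$-representation of $\Gal(L/K)$, the corresponding components of the class group of $L$ and of $\CE/\CC$ have the same order.
\end{fact}

\begin{proof}[Proof of Corollary \ref{class}]
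Fix an integral ideal $\fb\neq\CO$ prime to $6p\ell$. Let $\Theta_i(z)=\Theta(z;\Omega\fa_i^{-1},\fb)$ be the elliptic function of \cite[II.2.3]{dS}. It lies in $\CR^\times$, and the divisor of $\Theta_1$ is $12\big(\N(\fb)(0)-\sum_{T\in E[\fb]}(T)\big)$.

By \cite[II.2.4]{dS}, the values of $\Theta_i$ on $\CT$ lie in ray class fields of $\ell$-power conductor. The element $\xi_n=\Theta_1(P_n)$ lies in $K(\ell^n)$, and its conjugate under $[\fa_i]u$ is $\Theta_i(uP_n)$. The quotients $\xi_n^{g-1}$ are elliptic units. Put $\varphi_i=\log_p\Theta_i$. Then $\varphi\in\CA^h$ by Lemma \ref{log}, and
\[I(\varphi,\chi)=\sum_{g\in G_n}\chi(g)\log_p(\xi_n^g).\]

We claim that $\mu(\varphi)=1$. The fields $K(\ell^n)$ are unramified at $p$, so all values of the $\varphi_i$ are divisible by $p$. It remains to see that $p^{-1}\varphi_1$ is not constant modulo $p$.

Let $\fp$ be the prime of $K$ below $\fm_p$, and let $\tau$ be its Frobenius. By \cite[II.1.4--1.5]{dS}, $E$ has a smooth model over an unramified extension of $\BZ_p$, and there is an isogeny $\phi:E\ra E^\tau$ with kernel $E[\fp]$ that lifts the $\N(\fp)$-power Frobenius. Thus $\phi(P)=\tau(P)$ for $P\in\CT$. Since $[p]$ is the composite of $\phi$ and an \'etale isogeny, $\phi$ multiplies N\'eron differentials by $p\beta$ for a unit $\beta$.

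Scale $\Theta_1$ by a power of $p$ to have Gauss valuation $0$. Then $(\Theta_1^\tau\circ\phi)/\Theta_1^{\N(\fp)}=1+pH$ with $H\in\CR$ integral, and
\[H(P)\equiv\tau\big(p^{-1}\varphi_1(P)\big)\pmod p\qquad(P\in\CT).\]
Let $\partial$ be the derivation dual to the N\'eron differential, and put $R=\partial\Theta_1/\Theta_1$. Logarithmic differentiation gives
\[\partial\wt H=\beta\,\wt R^{\N(\fp)}-p^{-1}\N(\fp)\,\wt R.\]
The function $\wt R$ has poles with residue $-12$, so the right side is nonzero. Hence $\wt H$ is not constant, and the claim follows.

Now let $\chi$ be stable of level $n$, and let $\CE,\CC$ refer to $L=K(\ell^n)$. The ring $\BZ_p[\chi]$ is unramified over $\BZ_p$, and the $\chi^{-1}$-component of $\CE\otimes\BZ_p[\chi]$ is free of rank one. Since $\chi(t)-1$ is a unit for some $t\in U$, the element $\sum_g\xi_n^g\otimes\chi(g)$ lies in the $\chi^{-1}$-component of $\CC\otimes\BZ_p[\chi]$. Its logarithm has valuation $1$, while every element of $\CE$ has logarithm divisible by $p$. So it is not divisible by $p$, and it generates the $\chi^{-1}$-component of $\CE\otimes\BZ_p[\chi]$. By Fact \ref{gras}, $(A_n\otimes\ov\BZ_p)^{\chi^{-1}}=0$. The corollary now follows from Theorem \ref{main}.
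\end{proof}

\end{document}
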